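\documentclass[aps,prd,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sh}{\mathsf{s}}

\begin{document}

\title{Finite temperature Casimir force between mirror-image pistons of arbitrary shape in spacetime with extra dimensions: optimal inequalities for higher derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Casimir effect, finite temperature, extra dimensions, massive scalar field, complete monotonicity.}

\begin{abstract}
We study the finite temperature Casimir force that a massive scalar field exerts between a piston and its mirror image, in a cylinder with arbitrary cross section in the spacetime $M^{d_1+1}\times\mathcal{N}^n$. The piston may have any shape and any stable linear boundary conditions, and it may couple different Kaluza--Klein modes. For flat Dirichlet or Neumann plates, the magnitude of the force is a positive sum of decaying exponentials in the separation. For general mirror pairs, the force is known to be attractive and decreasing. It is shown that every linear differential inequality with constant coefficients obeyed by all positive sums of decaying exponentials holds for all mirror pairs, provided that its order is at most five. In particular, the first five derivatives of the force alternate in sign, and the force and its gradient are logarithmically convex. The stronger inequalities that involve the mass gap hold up to order four. Both orders are optimal, as is shown by flat plates whose Robin coefficient varies along an extra circle. For these plates the force also fails to be completely monotone at zero temperature.
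\end{abstract}
\maketitle

\section{Introduction}

Compact extra dimensions, as they occur in string theory and in Kaluza--Klein models, change the spectrum of a quantum field and hence the Casimir force. A convenient setting for studying this influence is the piston \cite{Cav}, where the force is finite and unambiguous. Flat pistons in a spacetime $M^{d_1+1}\times\mathcal N^n$ were treated with Dirichlet and Neumann conditions in \cite{KF}, with Robin conditions in \cite{EOS,TeoR}, and with semitransparent conditions in \cite{MK}. More general self-adjoint conditions were considered in \cite{Fucci,FKM}. For a scalar field of mass $m$ at temperature $T$, Teo \cite{Teo} showed that two flat plates at distance $a$, both Dirichlet or both Neumann, attract with a force of magnitude
\begin{equation}\label{flat}
\F(a)=T\sum_{j,l}\sum_{p=-\infty}^{\infty}\frac{k_{jlp}}{e^{2ak_{jlp}}-1},\qquad
k_{jlp}=\sqrt{\omega_{\Omega;j}^2+\omega_{\mathcal N;l}^2+m^2+(2\pi pT)^2},
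\end{equation}
where $\omega_{\Omega;j}^2$ and $\omega_{\mathcal N;l}^2$ are the eigenvalues of the cross section and of the internal manifold. Among the consequences drawn in \cite{Teo} are that the force decreases with $a$ and that it has short range when $m>0$.

Formula \eqref{flat} implies much more. Let $\mu\geq m$ be the smallest of the $k_{jlp}$ and let $\D=-\pa/\pa a$. Expanding the denominators writes $\F$ as a positive sum of exponentials $e^{-za}$ with $z\geq 2\mu$. Therefore
\begin{equation}\label{hier}
P(\D)\F(a)\geq 0
\end{equation}
for every polynomial $P$ that is nonnegative on $[2\mu,\infty)$. This argument needs the transverse modes to decouple. It does not apply to curved plates, or to boundary conditions that vary over the cross section or the internal manifold.

For bodies of arbitrary shape, Kenneth and Klich \cite{KK} proved that a dielectric and its mirror image attract. Bachas \cite{Bachas} derived the attraction of any mirror pair from reflection positivity, and proved that the interaction energy is concave in the separation. Both results hold inside a cylinder and at finite temperature. Attraction without mirror symmetry was obtained for scalar fields with positive potentials in \cite{Schaden}. In the notation above, \cite{KK,Bachas} establish \eqref{hier} for $P=1$ and $P=z$. We know of no general result for mirror pairs in higher degree.

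In this paper we determine up to which degree \eqref{hier} holds for an arbitrary piston and its mirror image. For every cross section, internal manifold, mass $m>0$, temperature $T\geq0$ and separation $a>0$, we prove the first two statements below. The third shows that they are optimal.
\begin{enumerate}
\item[(A)] Inequality \eqref{hier} holds for every $P$ of degree at most five that is nonnegative on $[0,\infty)$.
\item[(B)] Inequality \eqref{hier} holds for every $P$ of degree at most four that is nonnegative on $[2\mu,\infty)$.
\item[(C)] There is a pair of flat plates with a local, positive Robin coefficient for which, at every $T\geq 2m/3$, statement (A) fails in degree six and statement (B) fails in degree five.
\end{enumerate}
Thus at each separation, the force between any mirror pair agrees to fifth order with a positive sum of three exponentials, while at sixth order it need not agree with any positive sum. Statements (A) and (B) are also proved for a Dirichlet or Neumann piston of arbitrary shape facing a flat wall of the same type.

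The tools are standard: the scattering formula for the energy, a Bogoliubov transformation and a matrix Riccati equation. The new ingredients are the positivity identities \eqref{sos} and \eqref{sos2} and the example in Section \ref{special}. Two known facts guided us. The kernel $-\log\det(1-ZW^\dagger)$ on a matrix ball is not positive definite when the rank exceeds one \cite{FK}, so positivity can be expected only to finite order. Negative products of matrix elements around a cycle obstruct the infinite divisibility of squared Gaussian vectors \cite{Griffiths,Bapat}, and our example uses the same mechanism.

Units are chosen so that $\hbar=c=k_B=1$.

\section{Basic formalism}

The spacetime and the field are those of \cite{Teo}. The internal manifold $\mathcal N^n$ is compact, and the real field $\varphi$ obeys $(\Box+m^2+\xi\mathfrak R)\varphi=0$, where $\mathfrak R$ is the scalar curvature and $m>0$. The field lives in the cylinder $\R\times\Sigma$ with axial coordinate $x$. Here $\Sigma=\Omega\times\mathcal N^n$, and $\Omega\subset\R^{d_1-1}$ is a bounded Lipschitz domain with Dirichlet or Neumann conditions on $\pa\Omega$. As in \cite{Teo}, we assume that $\omega_{\mathcal N;l}^2\geq0$.

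At imaginary frequency $i\omega$, the field equation in the empty cylinder reads $\pa_x^2\varphi=K^2\varphi$, where $K=K(\omega)$ is the positive operator on $L^2(\Sigma)$ with eigenvalues
\[
\sqrt{\omega_{\Omega;j}^2+\omega_{\mathcal N;l}^2+m^2+\omega^2}\;\geq\;\mu .
\]

By a piston we mean any static linear structure confined to $x\leq0$. Let $\frac12\Lambda[\phi]$ be the least Euclidean action in $x\leq0$, at frequency $\omega$, of a field whose value at $x=0$ is $\phi$. This defines the Dirichlet-to-Neumann form $\Lambda=\Lambda(\omega)$, which may be $+\infty$ on some $\phi$. We assume that $\Lambda$ is real and measurable in $\omega$, that the form $K+\Lambda$ is closed, and that the piston is stable in the sense that
\[
\Lambda(\omega)\geq0 .
\]
For example, let the face of the piston be a Lipschitz hypersurface $\Gamma$ in $x\leq 0$, and let $\mathcal W$ be the region between $\Gamma$ and $x=0$. Then
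\begin{equation}\label{example}
\Lambda[\phi]=\inf_{\varphi|_{x=0}=\phi}\left\{\int_{\mathcal W}\Bigl(|\nabla\varphi|^2+(\omega^2+m^2+\xi\mathfrak R+\mathcal V)|\varphi|^2\Bigr)+\int_\Gamma b\,|\varphi|^2\right\},
\end{equation}
where $\mathcal V\geq0$ is a bounded potential, $b\geq0$ is a bounded Robin coefficient, and $\varphi$ vanishes on any part of the boundary that carries Dirichlet conditions. The assumptions hold if $m^2+\xi\mathfrak R>0$. All of $\Gamma$, $\mathcal V$ and $b$ may depend on the internal coordinates.

The piston enters the force only through
\begin{equation}\label{R}
R(\omega)=2K^{1/2}(K+\Lambda)^{-1}K^{1/2}-1 .
\end{equation}
This is the reflection operator, because $\varphi=K^{-1/2}(e^{xK}+e^{-xK}R)\psi$ satisfies $\pa_x\varphi=\Lambda\varphi$ at $x=0$. Since $0\leq(K+\Lambda)^{-1}\leq K^{-1}$,
\[
R=R^\dagger,\qquad -1\leq R\leq1 .
\]
Flat Dirichlet and Neumann plates at $x=0$ have $R=-1$ and $R=1$ respectively. In general $R$ does not commute with $K$, and it need not have a definite sign.

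The second piston is the image of the first under $x\mapsto a-x$. We write $K_p$ and $R_p$ for the operators at $\omega=2\pi pT$. At zero temperature, $T\sum_p$ stands for $\int d\omega/2\pi$.

\section{The Casimir energy}

\subsection{The interaction free energy}

We need the usual scattering formula \cite{KK,LMR,Rahi}. To fix the conventions, we recall how it follows by gluing determinants \cite{BFK}. Terms independent of the separation are omitted. So is the bulk term proportional to the separation, which is compensated by the exterior region as in \cite{Teo}.

First let the piston face a flat wall at $x=h$, and put $X=e^{-2hK}$. Upper signs refer to a Neumann wall and lower signs to a Dirichlet wall. The fields in $0<x<h$ that vanish at $x=0$ contribute the flat plate energy $\frac T2\sum_p\log\det(1\pm X)$. The action of the classical field in $0<x<h$ with boundary value $\phi$ is given by the operator $K\tanh hK$ or $K\coth hK$, that is, by $K\mp2KX(1\pm X)^{-1}$. Relative to $h=\infty$, the Gaussian integral over $\phi$ therefore contributes the determinant
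\[
\det\left(1\mp(1+R)X(1\pm X)^{-1}\right)=\frac{\det(1\mp RX)}{\det(1\pm X)} .
\]
The interaction free energy is then
\begin{equation}\label{wall}
E_\pm(h)=\frac T2\sum_p\log\det\left(1\mp R_pe^{-2hK_p}\right).
\end{equation}

For a mirror pair, the even and odd parts of the field obey Neumann and Dirichlet conditions at $x=a/2$. Adding the two cases of \eqref{wall} gives
\begin{equation}\label{energy}
E_{\text{Cas}}(a)=-\frac T2\sum_pf_p(a),\qquad f_p(a)=-\log\det\left(1-\bigl(R_pe^{-aK_p}\bigr)^2\right).
\end{equation}

\subsection{Derivatives of the energy}\label{deriv}

Fix the frequency and drop the index $p$. Appendix \ref{appA} shows that $f$ and all its derivatives are limits of the same quantities for finite matrices. In this subsection, $K\geq\mu$ and $R$ are therefore Hermitian matrices with $\|R\|\leq1$. We compute $\kappa_k=\D^kf(a)$ for $2\leq k\leq6$.

The matrix $S=e^{-aK/2}Re^{-aK/2}$ is Hermitian with $\|S\|<1$, and
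\[
f(a-t)=-\log\det\left(1-e^{tK}Se^{tK}S\right).
\]
Introduce the Hermitian matrices
\begin{equation}\label{MA}
\cc=(1-S^2)^{-1/2},\qquad \sh=S\cc,\qquad M=\cc K\cc+\sh K\sh,\qquad A=\cc K\sh+\sh K\cc .
\end{equation}
Since $\cc^2-\sh^2=1$ and $\cc\sh=\sh\cc$, the matrices
\[
U(t)=\cc e^{-tK}\cc-\sh e^{tK}\sh,\qquad V(t)=\sh e^{-tK}\cc-\cc e^{tK}\sh
\]
satisfy
\[
U'=-MU+AV,\qquad V'=-AU+MV,\qquad U(0)=1,\quad V(0)=0 .
\]
Hence $Z=-VU^{-1}$ solves, near $t=0$, the Riccati equation
\begin{equation}\label{riccati}
Z'=A+MZ+ZM+ZAZ,\qquad Z(0)=0 .
\end{equation}
Moreover $U=\cc e^{-tK}(1-e^{tK}Se^{tK}S)\cc$, so that $f(a-t)=f(a)-t\Tr K-\log\det U$. Using $U'U^{-1}=-M-AZ$, we obtain
\begin{equation}\label{gen}
\frac{d}{dt}f(a-t)=\Tr(M-K)+\Tr AZ(t).
\end{equation}

Write $\M Y=MY+YM$, and define the Hermitian matrices $B=\M A$ and $C=\M B+2A^3$. The Taylor expansion of \eqref{riccati} and \eqref{gen}, carried out in Appendix \ref{appB}, gives
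\begin{equation}\label{kappa}
\begin{split}
\kappa_2&=\Tr A^2,\qquad \kappa_3=\Tr AB,\qquad \kappa_4=\Tr AC=\Tr B^2+2\Tr A^4,\\
\kappa_5&=\Tr BC+6\Tr A^3B,\qquad \kappa_6=\Tr C^2+18\Tr A^2B^2+12\Tr A^6 .
\end{split}
\end{equation}

Let $q(z)=q_0+q_1z+q_2z^2$ be a real polynomial. Then
\[
\D^2q(\D)^2f=q_0^2\kappa_2+2q_0q_1\kappa_3+(q_1^2+2q_0q_2)\kappa_4+2q_1q_2\kappa_5+q_2^2\kappa_6 .
\]
Insert \eqref{kappa}, using the first form of $\kappa_4$ in the term $2q_0q_2\kappa_4$ and the second form in the term $q_1^2\kappa_4$. The result is a sum of three squares,
\begin{equation}\label{sos}
\D^2q(\D)^2f=\|q_0A+q_1B+q_2C\|_2^2+2\|A(q_1A+3q_2B)\|_2^2+12q_2^2\|A^3\|_2^2\;\geq\;0,
\end{equation}
where $\|Y\|_2^2=\Tr Y^\dagger Y$.

To bring in the mass gap, take $q_2=0$ and set $Y=q_0A+q_1B$ and $W=q_1A^2$. By \eqref{kappa}, $\kappa_5=\Tr B\M B+8\Tr A^3B$. Using also $\Tr A^3B=2\Tr MA^4$, we find that
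\begin{equation}\label{sos2}
\begin{split}
\D^2(\D-2\mu)q(\D)^2f&=\Tr Y(\M-2\mu)Y+4q_0q_1\Tr A^4+8q_1^2\Tr A^3B-4\mu q_1^2\Tr A^4\\
&=2\Tr(M-\mu)Y^2+4\Tr YAW+8\Tr MW^2-4\mu\Tr W^2\\
&=2\Tr\begin{pmatrix}Y&W\end{pmatrix}\begin{pmatrix}M-\mu&A\\A&M+\mu\end{pmatrix}\begin{pmatrix}Y\\W\end{pmatrix}+6\Tr W(M-\mu)W .
\end{split}
\end{equation}
The block matrix equals
\[
\begin{pmatrix}\sh\\ \cc\end{pmatrix}(K+\mu)\begin{pmatrix}\sh&\cc\end{pmatrix}+\begin{pmatrix}\cc\\ \sh\end{pmatrix}(K-\mu)\begin{pmatrix}\cc&\sh\end{pmatrix}.
\]
It is positive semidefinite because $K\geq\mu$, and so is its corner $M-\mu$. Therefore \eqref{sos2} is nonnegative.

We also record a lower bound that survives the passage to infinite matrices. If $q\neq0$ has degree $e$, one of the three terms of \eqref{sos} is at least $q_e^2\Tr A^{2e+2}$. Since $A=\cc(KS+SK)\cc$ and $\cc\geq1$, we have $\|A\|\geq\|KS+SK\|$. In an eigenbasis of $K$ with eigenvalues $k_i$, this gives
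\begin{equation}\label{strict}
\D^2q(\D)^2f\geq q_e^2\left[(k_i+k_j)\,|R_{ij}|\,e^{-a(k_i+k_j)/2}\right]^{2e+2}\qquad\text{for all } i,j .
\end{equation}

\section{The Casimir force}

\subsection{The Casimir force between a piston and its mirror image}\label{mirror}

The attraction between the pistons is
\[
\F(a)=\frac{\pa E_{\text{Cas}}}{\pa a}=\frac T2\sum_p\D f_p(a),
\]
which reduces to \eqref{flat} when $R=\pm1$.

We use the classical fact that a polynomial $P$ which is nonnegative on $[z_0,\infty)$ is a finite sum of terms $q^2$ and $(z-z_0)q^2$, each of degree at most $\deg P$ \cite{PS}. For (A), it is therefore enough to treat $P=zq^2$ and $P=q^2$ with $\deg q\leq2$. In the first case, $P(\D)\D f\geq0$ is exactly \eqref{sos}. In the second case, we integrate \eqref{sos} over the separation. All derivatives of $f$ vanish at infinity, so
\[
q(\D)^2\D f(a)=\int_a^\infty \D^2q(\D)^2f(a')\,da'\geq0 .
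\]
Summing over $p$ proves (A). For (B), the only additional terms are $P=(z-2\mu)q^2$ with $\deg q\leq1$. By \eqref{sos2},
\[
(\D-2\mu)q(\D)^2\D f(a)=\int_a^\infty\D^2(\D-2\mu)q(\D)^2f(a')\,da'\geq0 ,
\]
and (B) follows.

From now on we exclude the trivial piston. That is, we assume that $R_p\neq0$ for some $p$, or at $T=0$ that $R(\omega)\neq0$ on a set of positive measure. By \eqref{strict}, the inequality in (A) is then strict for every $P\neq0$.

Statement (A) lists all the linear inequalities with constant coefficients and of order at most five that hold for every mirror pair. Indeed, at $T>0$ the flat force \eqref{flat} and its derivatives are dominated at large $a$ by a multiple of $e^{-2\mu a}$. Hence \eqref{hier} requires $P(2\mu)\geq0$, and $\mu$ can be any positive number.

Several consequences are immediate. The choice $P=z^k$ gives
\[
(-1)^k\F^{(k)}(a)>0,\qquad 0\leq k\leq5 .
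\]
The choice $P=z^k(z-\lambda)^2$ with arbitrary real $\lambda$ gives
\[
\F^{(k)}\F^{(k+2)}>\bigl(\F^{(k+1)}\bigr)^2,\qquad 0\leq k\leq3 .
\]
Thus $\F$, $-\F'$, $\F''$ and $-\F'''$ are logarithmically convex. By (B) with $P=(z-2\mu)^k$, the derivatives of $e^{2\mu a}\F(a)$ alternate in sign up to the fourth. In particular, for all $a'>a$,
\[
\F(a)\exp\left\{(a'-a)\frac{\F'(a)}{\F(a)}\right\}\;\leq\;\F(a')\;\leq\;\F(a)\,e^{-2\mu(a'-a)} .
\]
The force and its gradient at one separation therefore bound the force from both sides at all larger separations, whatever the shape of the pistons.

An equivalent form of (A) is that the Hankel matrices $(\D^{i+j}\F)_{i,j=0}^2$ and $(\D^{i+j+1}\F)_{i,j=0}^2$ are positive definite. The functional $L(P)=P(\D)\F(a)$ then has a Gauss quadrature with three real nodes $z_i$ and weights $w_i$, which is exact up to degree five. If $\ell_i$ are the Lagrange polynomials of the nodes, then $w_i=L(\ell_i^2)>0$ and $w_iz_i=L(z\ell_i^2)>0$. Hence at each separation there are positive numbers $w_i$ and $z_i$ such that
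\[
\F(a+\delta)=\sum_{i=1}^3w_ie^{-z_i\delta}+O(\delta^6)\qquad\text{as }\delta\to0 .
\]

\subsection{The Casimir force between a piston and a flat wall}

Suppose that $R\leq0$ at all frequencies and the wall is Dirichlet, or that $R\geq0$ at all frequencies and the wall is Neumann. By \eqref{R}, these conditions hold if $\Lambda\geq K$ and $\Lambda\leq K$ respectively. The empty half cylinder has $\Lambda=K$. A Dirichlet face of any shape, or a nonnegative potential, raises the least action and gives $\Lambda\geq K$. A Neumann face of any shape, with $\mathcal V=0$ in \eqref{example}, removes part of a nonnegative integrand and gives $\Lambda\leq K$.

In both cases the determinant in \eqref{wall} is $\det(1-|R|e^{-2hK})$. Truncation to finite matrices preserves the sign of $R$. For such matrices, put
\[
\tilde K=\begin{pmatrix}2K-\mu&0\\0&\mu\end{pmatrix}\geq\mu,\qquad
\tilde R=\begin{pmatrix}0&|R|^{1/2}\\|R|^{1/2}&0\end{pmatrix}.
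\]
The square of $\tilde Re^{-h\tilde K}$ is block diagonal, with blocks $|R|e^{-2hK}$ and $|R|^{1/2}e^{-2hK}|R|^{1/2}$. Therefore
\[
\det\left(1-\bigl(\tilde Re^{-h\tilde K}\bigr)^2\right)=\det\left(1-|R|e^{-2hK}\right)^2 .
\]
Section \ref{deriv} applies to $\tilde K$ and $\tilde R$. Consequently (A) and (B) hold for the attraction $\pa E_\pm/\pa h$ between the piston and the wall, as a function of $h$.

\subsection{Special case}\label{special}

We now prove (C). Choose the unit of length so that $m=1/2$. Let $\mathcal N$ be a circle of radius $1/\sqrt2$ with angular coordinate $y$. Take Neumann conditions on $\pa\Omega$, and let the first nonzero eigenvalue of $\Omega$ exceed $15/4$, as it does for the unit cube. Then $2\mu=1$. The pistons are flat plates with the conditions $\pa_x\varphi=b\varphi$ at $x=0$ and $-\pa_x\varphi=b\varphi$ at $x=a$, where
\begin{equation}\label{b}
b(y)=\frac{10-3\cos y}{12+2\cos y}\in\left[\frac12,\frac{13}{10}\right].
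\end{equation}
Thus $\Lambda$ is multiplication by $b$.

In an eigenbasis of $K$, expanding the logarithm in \eqref{energy} gives
\begin{equation}\label{walks}
f(a)=\sum_{\nu=1}^\infty\frac1\nu\sum_{i_1,\dots,i_{2\nu}}R_{i_1i_2}R_{i_2i_3}\cdots R_{i_{2\nu}i_1}\,e^{-a(k_{i_1}+\dots+k_{i_{2\nu}})} .
\end{equation}
Since $|R_{ij}|\leq1$, this series and its sum over frequencies converge absolutely for large $a$. Only finitely many exponents lie below any given bound. For $T>0$ we may therefore write $\sum_pf_p=\sum_zg_ze^{-za}$. We determine the terms with $z\leq4$ when $T\geq1/3$.

Different modes of $\Omega$ are not coupled, because $b$ depends only on $y$. If $p\neq0$, or if the mode of $\Omega$ is not constant, then $K>2$ and all exponents exceed $4$. In the remaining sector the modes are $1$, $\cos ly$ and $\sin ly$, with
\[
k_l=\sqrt{\tfrac14+2l^2},\qquad k_0=\tfrac12,\quad k_1=\tfrac32,\quad k_2=\tfrac12\sqrt{33}.
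\]
Even and odd functions of $y$ are not coupled, because $b$ is even. Let $e_0$ and $e_1$ be the normalized modes $1$ and $\cos y$. The function \eqref{b} was chosen so that
\[
(K+b)\left(\tfrac34+\tfrac18\cos y\right)=1 .
\]
By \eqref{R}, it follows that
\begin{equation}\label{alpha}
Re_0=\alpha e_0+\beta e_1,\qquad \alpha=-\frac14,\qquad \beta^2=\frac3{128}.
\end{equation}
Since $K+b\leq K+13/10$, we also have
\begin{equation}\label{gamma}
\gamma:=\langle e_1,Re_1\rangle\geq\frac{2k_1}{k_1+13/10}-1=\frac1{14}.
\end{equation}

Both $k_2+k_1$ and $k_2+3k_0$ exceed $4$. Hence a term of \eqref{walks} that contains a mode with $l\geq2$ and has exponent at most $4$ must consist of that mode and $e_0$ alone. Such a term vanishes by \eqref{alpha}. The mode $\sin y$ by itself contributes the exponents $3,6,\dots$. All other terms with exponent at most $4$ come from the block of $R$ spanned by $e_0$ and $e_1$. With $u=e^{-ak_0}$ and $v=e^{-ak_1}$, this block contributes
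\[
-\log\left\{1-\alpha^2u^2-2\beta^2uv-\gamma^2v^2+(\alpha\gamma-\beta^2)^2u^2v^2\right\}.
\]
Its exponents are positive integers, and the terms with exponent $4$ are
\begin{equation}\label{four}
(2\alpha\gamma\beta^2+\beta^4)\,u^2v^2+2\alpha^4\beta^2\,u^5v+\tfrac14\alpha^8\,u^8 .
\end{equation}
So the only exponents up to $4$ are $1,2,3,4$. By \eqref{alpha} and \eqref{gamma},
\begin{equation}\label{g4}
\frac{g_4}{\beta^2}=2\alpha\gamma+\beta^2+2\alpha^4+\frac{\alpha^8}{4\beta^2}
\leq-\frac1{28}+\frac3{128}+\frac1{128}+\frac1{6144}=-\frac1{224}+\frac1{6144}<0 .
\end{equation}
The negative contribution arises because the zero mode and the first Kaluza--Klein mode are reflected with opposite signs and are coupled to each other.

Now consider
\[
P_6=(z-1)^2(z-2)^2(z-3)^2,\qquad P_5=(z-1)(z-2)^2(z-3)^2 .
\]
The first is nonnegative on $\R$, and the second is nonnegative on $[2\mu,\infty)$. Both vanish at $1$, $2$ and $3$. For either of them,
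\[
P(\D)\F(a)=2T\,g_4\,P(4)\,e^{-4a}\,\bigl(1+o(1)\bigr)\qquad\text{as }a\to\infty,
\]
which is negative for large $a$. This proves (C).

The same plates show that \eqref{hier} cannot hold in all degrees at zero temperature. A term of \eqref{walks} now has a coefficient $g(\omega)$ that is continuous in $\omega$, and the exponent $z(\omega)=\sum_i\sqrt{k_i^2+\omega^2}$, where the $k_i$ are the eigenvalues at $\omega=0$. Changing the integration variable from $\omega>0$ to $z$ gives
\[
\F(a)=\int\rho(z)e^{-za}dz
\]
for large $a$. Each term adds $gz/(2\pi z'(\omega))$ to $\rho$ for $z>z(0)$. Near $z=4$, these contributions are bounded unless $z(0)=4$. By the analysis above, the only such terms are the three in \eqref{four}. For them $z'(\omega)\sim\sqrt{2\eta(z-4)}$, where $\eta=\sum_i1/k_i$ equals $16/3$, $32/3$ and $16$ respectively. The last two coefficients in \eqref{four} are positive, so
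\[
\lim_{z\downarrow4}\sqrt{z-4}\,\rho(z)=\frac{\sqrt2}{\pi}\sum\frac{g(0)}{\sqrt\eta}\leq\frac{\sqrt2}{\pi}\sqrt{\frac3{16}}\;g_4<0 .
\]
Thus $\rho$ is negative on an interval. By Bernstein's theorem, a function with $\D^k\F\geq0$ for all $k$ on a half line is the Laplace transform of a positive measure, and a Laplace transform determines its measure \cite{Widder}. Hence $\F$ is not completely monotone at $T=0$: some derivative has the wrong sign at some separation. The same conclusion for $T\geq1/3$ follows from \eqref{g4}.

\section{Conclusion}

We have found how far the inequalities obeyed by the flat plate force \eqref{flat} extend to mirror-image pistons of arbitrary shape in a spacetime with extra dimensions. Attraction and monotonicity are the cases of degree at most one. All the inequalities of degree at most five hold at every mass and temperature, and those involving the mass gap hold up to degree four. Neither degree can be raised in a statement valid for all temperatures.

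Some questions remain open. At zero temperature we have shown that \eqref{hier} fails in some degree, but not that it already fails in degree six. We have also not determined the first order $k\geq6$ at which $(-1)^k\F^{(k)}$ can be negative, or the optimal degree for a piston facing a flat wall. The identity \eqref{sos} uses only that $K$ and $S$ are Hermitian and that $\|S\|<1$. We therefore expect (A) to hold for the electromagnetic field as well, but this case has not been worked out here.

\appendix

\section{Convergence and reduction to finite matrices}\label{appA}

Let $a$ be complex with $\sigma=\operatorname{Re}a>0$, and let $Y=Re^{-aK}$. Then $\|Y\|\leq e^{-\mu\sigma}$ and $\|Y\|_2^2\leq\Tr e^{-2\sigma K}$. Since $f=\sum_{\nu\geq1}\nu^{-1}\Tr Y^{2\nu}$ and $|\Tr Y^{2\nu}|\leq\|Y\|_2^2\|Y\|^{2\nu-2}$,
\begin{equation}\label{bound}
|f(a)|\leq\frac{\Tr e^{-2\sigma K}}{1-e^{-2\mu\sigma}} .
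\end{equation}
The eigenvalue counting function of $\Sigma$ grows polynomially. The right side of \eqref{bound} is therefore summable over the Matsubara frequencies and integrable over $\omega$, and it decays exponentially as $\sigma\to\infty$. Hence $f$ and $E_{\text{Cas}}$ are holomorphic for $\operatorname{Re}a>0$. By Cauchy's estimates, they may be differentiated under the frequency sum, and all their derivatives vanish as $a\to\infty$.

Let $\Pi_N$ be the projection onto the first $N$ eigenvectors of $K$, and replace $R$ by the Hermitian contraction $\Pi_NR\Pi_N$. The resulting function $f_N$ is of the type studied in Section \ref{deriv}. Since $e^{-aK}$ is a Hilbert--Schmidt operator and $\Pi_NR\Pi_N\to R$ strongly, $\Pi_NR\Pi_Ne^{-aK}$ converges to $Y$ in the Hilbert--Schmidt norm. Thus $f_N\to f$ pointwise, and each $f_N$ obeys \eqref{bound}. By Vitali's theorem, all derivatives converge as well. The inequalities of Section \ref{deriv}, including \eqref{strict}, therefore hold for $f$. The determinants in \eqref{wall} are treated in the same way, with the trace norm in place of the Hilbert--Schmidt norm.

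\section{Derivation of the formulas for $\kappa_k$}\label{appB}

Let $Z_k$ be the $k$th derivative of $Z$ at $t=0$. Differentiating \eqref{riccati} repeatedly and using $Z(0)=0$ gives
\begin{gather*}
Z_1=A,\qquad Z_2=\M A=B,\qquad Z_3=\M B+2A^3=C,\\
Z_4=\M C+3(BA^2+A^2B),\qquad Z_5=\M Z_4+4(CA^2+A^2C)+6BAB .
\end{gather*}
By \eqref{gen}, $\kappa_{k+1}=\Tr AZ_k$ for $k\geq1$. The map $\M$ is symmetric, in the sense that $\Tr Y_1\M Y_2=\Tr(\M Y_1)Y_2$. This gives at once the formulas for $\kappa_2,\dots,\kappa_5$ in \eqref{kappa}. It also gives
\begin{align*}
\kappa_6&=\Tr BZ_4+8\Tr A^3C+6\Tr ABAB\\
&=\Tr(\M B)C+6\Tr A^2B^2+8\Tr A^3C+6\Tr ABAB\\
&=\Tr C^2+6\Tr A^3C+6\Tr A^2B^2+6\Tr ABAB ,
\end{align*}
where $\M B=C-2A^3$ was used in the last step. Finally, $\M A^3=BA^2-ABA+A^2B$, so that
\[
\Tr A^3C=\Tr(\M A^3)B+2\Tr A^6=2\Tr A^2B^2-\Tr ABAB+2\Tr A^6 .
\]
The terms $\Tr ABAB$, which have no definite sign, cancel. What remains is $\kappa_6=\Tr C^2+18\Tr A^2B^2+12\Tr A^6$.

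\end{document}
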